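\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\K}{\mathbf{k}}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\m}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pdim}{proj.dim}
\DeclareMathOperator{\idim}{inj.dim}
\newcommand{\En}{\Ext^{1\sim n-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
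\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\title[Gluing via a push-down functor]{$n$-cluster tilting subcategories from gluing systems via a push-down functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vaso's theorem that a complete $n$-fractured system of representation-directed algebras glues to an $n$-cluster tilting subcategory. We perform all gluings at once, as one quotient map of quivers, and show that every module over the glued quiver is a push-down along this map. The theorem then follows from two inductions inside the individual algebras and one comparison of projective resolutions. No limits of categories are needed. Nor do the algebras have to be arranged along a tree, so the same proof covers self-gluing without covering theory.
\end{abstract}

\maketitle
\tableofcontents

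\section{Introduction}

\subsection{Motivation}
Fix a field $\K$ and an integer $n\geq 2$, and write $\En(X,Y)=\bigoplus_{0<i<n}\Ext^i(X,Y)$. A functorially finite subcategory $\cM$ of an abelian category is \emph{$n$-cluster tilting} if
\[
\cM=\{X\mid \En(X,\cM)=0\}=\{X\mid \En(\cM,X)=0\}.
\]
Iyama \cite{Iya07} introduced these subcategories as the setting for higher Auslander--Reiten theory. Few module categories contain one, so it is useful to be able to assemble examples from smaller pieces. Gluing does this by identifying linearly oriented subquivers of type $A$ in the quivers of several algebras.

\subsection{Previous work}
Vaso characterized the $n$-cluster tilting subcategories of representation-directed algebras in \cite{Vas19}. In \cite{Vas18} he introduced the more flexible $n$-fractured subcategories and showed how to glue two of them, using a description of the Auslander--Reiten quiver of the glued algebra that extends results of \cite{IPTZ87}.

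In \cite{Vas20} he glued along an arbitrary directed tree. That proof applies the gluing theorem of \cite{Vas18} to finite subtrees and forms an inverse limit of categories. It then singles out a Krull--Schmidt subcategory of the limit and verifies an asymptotic criterion for its module category. A covering theorem of Darp\"o and Iyama \cite{DI20} is used afterwards to glue an algebra to itself.

These constructions enter the classification of $n\mathbb{Z}$-cluster tilting subcategories for Nakayama algebras \cite{HKV22}. More recently, Xing \cite{Xin26} showed that two algebras with $n$-cluster tilting subcategories, not necessarily representation-directed, can be glued at one sink and one source.

\subsection{The results of this paper}

\subsubsection{A motivating example}
Let $\La$ be the path algebra of $1\to2\to3$ modulo the path of length two. Its projectives and the simple module at $1$ generate a $2$-cluster tilting subcategory. Take one copy of $\La$ for each integer and identify the vertex $3$ of each copy with the vertex $1$ of the next. This gives an infinite line with radical square zero. Identifying $3$ with $1$ in a single copy gives an oriented cycle of length two instead.

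In both cases the glued quiver is a quotient of a disjoint union of copies of $1\to2\to3$. Every module over it is obtained from a module over that union by adding up the vector spaces at identified vertices. We prove that this always happens and base the whole argument on it.

\subsubsection{The general situation}
A gluing system $(\La_v)$ determines a possibly infinite bound quiver $(\dot Q,\dot\cR)$. Subcategories $\cM_v\subseteq\m\La_v$ generate a subcategory $\dot\cM$ of $\m(\K\dot Q/\dot\cR)$. The definitions are given in Sections \ref{subsec:systems} and \ref{subsec:pushdown}. Our aim is the following result, \cite[Theorem 1.1]{Vas20}.

\begin{theorem}[Vaso]\label{thm:tree}
For every complete $n$-fractured system $(\cM_v)$ of a gluing system $(\La_v)$ on a directed tree, $\dot\cM$ is an $n$-cluster tilting subcategory of $\m(\K\dot Q/\dot\cR)$.
\end{theorem}

Theorem \ref{thm:tree} is a special case of Theorem \ref{thm:main}, in which the tree is replaced by any locally finite quiver. A single loop gives the $n$-cluster tilting subcategory of \cite[Theorem 1.4]{Vas20}; see Corollary \ref{cor:self}.

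We use no result of \cite{Vas18,Vas19,Vas20} in the proof. We assume only basic Auslander--Reiten theory and basic facts on tilting modules over a linearly oriented quiver. Iyama's higher Auslander--Reiten duality is also used, and we recall its proof.

The notions of gluing and of $n$-fractured subcategory are Vaso's. Propositions \ref{prop:rigid} and \ref{prop:maximal} are a fractured form of one implication in \cite[Theorem 1]{Vas19}; compare \cite[Proposition 4.25]{Vas20}. The idea of descending along $\tau_n$ comes from \cite{Vas19}, and Iyama's duality lets us omit the analysis of Ext-supports carried out there. Our functor $F$ is modelled on the push-down functor of \cite{BG82}. When only sinks and sources are identified, it is the functor familiar from Mart\'inez-Villa's nodes \cite{MV80}; see also \cite{Bon17}.

Section \ref{sec:prelim} contains the definitions and two elementary lemmas. Section \ref{sec:local} treats the algebras before gluing, and Section \ref{sec:gluing} completes the proof. Section \ref{sec:applications}, which is not needed for Theorem \ref{thm:tree}, discusses self-gluing and the abstract criterion of \cite{Vas20}.

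\section{Preliminaries}\label{sec:prelim}

\subsection{Background and notation}
Modules are right modules of finite total dimension, viewed as representations of bound quivers. Paths are composed from left to right. We write $X_y$ for the vector space of $X$ at a vertex $y$, and $P(y)$, $I(y)$ for the indecomposable projective and injective at $y$. Subcategories are full and closed under isomorphisms, finite direct sums and summands. We put $D=\Hom_\K(-,\K)$, $\tau_n=\tau\Omega^{n-1}$ and $\tau_n^-=\tau^-\Omega^{-(n-1)}$, where syzygies and cosyzygies are minimal. For general background see \cite{ASS06}.

For indecomposable modules write $X\prec Y$ if a sequence of nonzero nonisomorphisms between indecomposables leads from $X$ to $Y$. An algebra is \emph{representation-directed} if it is representation-finite and $X\prec X$ never holds. Its quiver is then acyclic, and we may use induction along $\prec$. If $X$ is indecomposable, the projective cover and the almost split sequence show that all indecomposable summands of $\Omega X$ and $\tau X$ strictly precede $X$. Dually, those of $\Omega^-X$ and $\tau^-X$ strictly succeed $X$.

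\begin{lemma}[{\cite[Theorems 1.4.1 and 1.5]{Iya07}}]\label{lem:duality}
Let $\La$ be a finite-dimensional algebra and $X$ a module with $\En(X,\La)=0$.
\begin{enumerate}
\item $\Ext^i(Y,\tau_nX)\cong D\Ext^{n-i}(X,Y)$ for all modules $Y$ and $0<i<n$.
\item If $X$ is indecomposable and nonprojective, then $\tau_n^-\tau_nX\cong X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the Nakayama functor $\nu$ to a minimal projective resolution $P_\bullet$ of $X$. By hypothesis we get an exact sequence
\[
0\to\tau_nX\to\nu P_n\to\dots\to\nu P_1\to\nu P_0 .
\]
Now (a) follows from $\Hom(Y,\nu P_i)\cong D\Hom(P_i,Y)$. The maps between the injectives are radical, so $\Omega^{-(n-1)}\tau_nX\cong\ker(\nu P_1\to\nu P_0)=\tau X$. This gives (b).
\end{proof}

\subsection{Tails and heads}
Let $\La=\K Q/\cR$ be a bound quiver algebra, and let $L=(1\to\dots\to h)$ be a subquiver of $Q$ none of whose paths lies in $\cR$.
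\begin{itemize}
\item $L$ is a \emph{tail} if every other arrow that meets $L$ starts outside $L$ and ends at $1$.
\item $L$ is a \emph{head} if every other arrow that meets $L$ starts at $h$ and ends outside $L$.
\end{itemize}
These are the supports of the left and right abutments of \cite{Vas18,Vas20}. A path starting on a tail stays on it, and a path ending on a head lies on it. We say that a module \emph{lies on $L$} if its support does. Such modules are just the $\K L$-modules.

\begin{lemma}\label{lem:tail}
Let $L$ be a tail, $Z$ a $\K L$-module and $X$ a $\La$-module.
\begin{enumerate}
\item Projective $\K L$-modules are projective over $\La$. Hence $\pdim Z\leq1$ and $\Ext^i_\La(Z,X)\cong\Ext^i_{\K L}(Z,X|_L)$ for all $i$.
\item If $X$ is indecomposable and does not lie on $L$, then the top of $X$ vanishes on $L$ and $X|_L$ is injective over $\K L$. Hence $\Hom(X,Z)=0$ and $\Ext^i(Z,X)=0$ for all $i>0$.
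\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because no arrow leaves $L$. For (b), let $X'\neq0$ be the submodule generated by the spaces $X_y$ with $y\notin L$. Then $X'|_L$ is generated at the vertex $1$, so it is a quotient of a direct sum of copies of the projective-injective $\K L$-module. It is therefore injective, as $\K L$ is hereditary. Any complement of $X'|_L$ in $X|_L$ is a $\La$-submodule complementary to $X'$. Thus $X=X'$.
\end{proof}

A \emph{tilting} $\K L$-module is a module $T$ with $\Ext^1(T,T)=0$ and $h$ nonisomorphic indecomposable summands. This is the largest number of summands that a module without self-extensions can have. Indecomposable $\K L$-modules have no self-extensions, so an indecomposable $Z$ with $\Ext^1(T,Z)=0=\Ext^1(Z,T)$ belongs to $\add T$. Moreover, every projective $\K L$-module $P$ has an exact sequence $0\to P\to T^0\to T^1\to0$ with $T^0,T^1\in\add T$. See \cite[Chapter VI]{ASS06}.

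\subsection{Gluing systems and $n$-fractured systems}\label{subsec:systems}
Let $G$ be a locally finite quiver. Loops, cycles and multiple arrows are allowed.

\begin{definition}\label{def:system}
A \emph{gluing system} on $G$ assigns to each vertex $v$ a representation-directed algebra $\La_v=\K Q_v/\cR_v$. To each arrow $e\colon u\to v$ it assigns a tail $L_e$ of $Q_v$ and a head $L'_e$ of $Q_u$ with equally many vertices. Call $e$ \emph{trivial} if $L_e$ or $L'_e$ is a connected component of its quiver. We require the following.
\begin{enumerate}[label=(\roman*)]
\item The $L_e$ are pairwise disjoint, and so are the $L'_e$.
\item No infinite sequence $v_0\to v_1\to\cdots$ or $\cdots\to v_{-1}\to v_0$ in $G$, repetitions allowed, consists of trivial arrows.
\end{enumerate}
\end{definition}

From now on, ``tail'' and ``head'' refer only to the chosen $L_e$ and $L'_e$. Let $(Q,\cR)$ be the disjoint union of the bound quivers $(Q_v,\cR_v)$, and put $A=\K Q/\cR$. An $A$-module is a finite direct sum of modules over the $\La_v$, so the results above apply to $A$ componentwise.

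The isomorphisms $L_e\to L'_e$ form a partially defined injection $\sigma$ on the vertices, arrows and paths of $Q$. Its domain is the union of the tails and its image is the union of the heads. It also carries a module $X$ on $L_e$ to a module $\sigma X$ on $L'_e$.

\begin{definition}
Let $\pi\colon Q\to\dot Q$ be the quotient map that identifies each vertex or arrow on a tail with its image under $\sigma$. A path $q$ of $\dot Q$ \emph{lifts at $y$} if $q=\pi(p)$ for a path $p$ starting at $y$, and $p$ is then a \emph{lift} of $q$. Let $\dot\cR$ be the ideal generated by $\pi(\cR)$ and all paths without a lift. Put $\dot\La=\K\dot Q/\dot\cR$.
\end{definition}

\begin{definition}\label{def:fractured}
Choose a tilting $\K L_e$-module $T_e$ for every arrow $e$ of $G$, and set
\[
\cP=\add\{T_e,\ P(y)\mid y\text{ on no tail}\},\qquad
\cI=\add\{\sigma T_e,\ I(y)\mid y\text{ on no head}\},
\]
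where $e$ runs over all arrows. Subcategories $\cM_v\subseteq\m\La_v$ form a \emph{complete $n$-fractured system} if $\cM=\add\bigcup_v\cM_v\subseteq\m A$ has the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item $\cP\subseteq\cM$.
\item $\tau_n$ and $\tau_n^-$ are mutually inverse bijections between $\ind\cM\setminus\cP$ and $\ind\cM\setminus\cI$.
\item $\Omega^iX$ is indecomposable for $X\in\ind\cM\setminus\cP$ and $0<i<n$.
\item $\Omega^{-i}N$ is indecomposable for $N\in\ind\cM\setminus\cI$ and $0<i<n$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:comparison}
We check that these definitions include those of \cite{Vas20} when $G$ is a tree.
\begin{enumerate}
\item Definition \ref{def:system} is \cite[Definition 4.8]{Vas20}. The two meanings of ``trivial'' agree for connected algebras, and connectedness is tacitly assumed there (see the proof of Lemma 4.12 in that paper).

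\item Since $G$ has no oriented cycles, $\pi$ embeds each $Q_v$ in $\dot Q$. A single gluing keeps the relations of the two algebras and kills the paths contained in neither quiver \cite[Definition 4.3]{Vas20}. By induction, iterated gluing keeps the $\cR_v$ and kills the paths contained in no $Q_v$. This is our $\dot\cR$.

\item In \cite[Definitions 4.20--4.27]{Vas20} one chooses a tilting module $T^W$ on the support $W$ of each maximal left abutment. These modules and the $P(y)$ with $y$ in no $W$ generate a category $\cP^L$. Dually one obtains $\cI^R$, and (F1)--(F4) are imposed with $\cP^L,\cI^R$ in place of $\cP,\cI$.

For a complete system, $T^W$ is projective unless $W$ contains some $L_e$, and in that case its nonprojective summands lie on $L_e$. At most $|(L_e)_0|$ of its indecomposable summands lie on $L_e$, and the others are among the $P(y)$ with $y\in W\setminus L_e$. By counting, $T^W$ consists of a tilting $\K L_e$-module $T_e$ and all of these $P(y)$. The dual statement holds for heads, and the remaining compatibility condition says that the tilting module on $L'_e$ is $\sigma T_e$. Hence $\cP^L$ and $\cI^R$ are the parts of $\cP$ and $\cI$ in $\m\La_v$.
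\end{enumerate}
\end{remark}

\section{Extensions in $n$-fractured subcategories}\label{sec:local}

In this section and the next we fix a gluing system and a complete $n$-fractured system. All modules in this section are $A$-modules.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $\cI\subseteq\cM$.
\item Every $X\in\ind\cM\setminus\cP$ has $\pdim X\geq n$ and so lies on no tail. Hence the modules in $\cM$ that lie on $L_e$ are those in $\add T_e$.
\item If $X$ is indecomposable, lies on no tail and satisfies $\En(X,\cP)=0$, then $\En(X,\proj A)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each of $\cP$ and $\cI$ contains exactly $|(Q_v)_0|$ indecomposable $\La_v$-modules. By (F2), $\cM_v$ contains as many of the latter as of the former. By (F1) it therefore contains all of them.

(b) We have $\tau_nX\neq0$, so $\Omega^{n-1}X$ is not projective. Now use $n\geq2$ and Lemma \ref{lem:tail}(a).

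(c) We need only consider $P(y)$ with $y$ on a tail $L_e$. Apply $\Hom(X,-)$ to a sequence $0\to P(y)\to T^0\to T^1\to0$ with $T^0,T^1\in\add T_e$. The claim follows because $\Hom(X,T^1)=0$ by Lemma \ref{lem:tail}(b).
\end{proof}

By (a), our hypotheses are preserved by $D$, which exchanges tails with heads and $\cP$ with $\cI$. Thus every statement below has a dual.

\begin{proposition}\label{prop:rigid}
We have $\En(\cM,\cM)=0$. Consequently $\En(X,\proj A)=0$ for every $X\in\ind\cM$ that lies on no tail.
\end{proposition}

\begin{proof}
We show that $\En(X,\cM)=0$ for $X\in\ind\cM$ by induction along $\prec$. This is clear if $X$ is projective. Suppose that $X\in\add T_e$. Every $Y\in\ind\cM$ either belongs to $\add T_e$ or does not lie on $L_e$, and in both cases $\En(X,Y)=0$ by Lemma \ref{lem:tail}.

Now let $X\notin\cP$. Then $X\cong\tau_n^-N$ with $N\in\ind\cM\setminus\cI$. Suppose that $\Ext^i(Y,N)\neq0$ for some $Y\in\ind\cM$ and $0<i<n$. Then $\Hom(Y,\Omega^{-i}N)\neq0$, and (F4) gives
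\[
Y\preceq\Omega^{-i}N\preceq\Omega^{-(n-1)}N\prec\tau_n^-N\cong X .
\]
This contradicts the induction hypothesis for $Y$. Hence $\En(\cM,N)=0$.

The duals of Lemma \ref{lem:basic}(b) and (c) now give $\En(\inj A,N)=0$. By the dual of Lemma \ref{lem:duality}(a), we get $\Ext^i(X,Y)\cong D\Ext^{n-i}(Y,N)=0$ for all $Y\in\cM$ and $0<i<n$. This completes the induction. The second assertion follows from Lemma \ref{lem:basic}(c).
\end{proof}

\begin{proposition}\label{prop:maximal}
If $X$ is indecomposable, lies on no tail and satisfies $\En(X,\cM)=0$, then $X\in\cM$.
\end{proposition}

\begin{proof}
We use induction along $\prec$. If $X$ is projective, then $X\in\cP$. Otherwise Lemma \ref{lem:duality} applies to $X$, by Lemma \ref{lem:basic}(c). It yields an indecomposable summand $N\prec X$ of $\tau_nX$ with
\[
\tau_n^-N\cong X\qquad\text{and}\qquad\En(\cM,N)=0 .
\]
In particular $\idim N\geq n$, so $N$ lies on no head and $N\notin\cI$. By (F2) it suffices to prove that $N\in\cM$.

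We first show that $\En(N,Y)=0$ for all $Y\in\ind\cM$. If $Y\in\cI$, then $Y$ is injective or lies on a head, and we use the dual of Lemma \ref{lem:tail}(b). Otherwise $Y\cong\tau_nY'$ with $Y'\in\ind\cM\setminus\cP$. By Proposition \ref{prop:rigid} we may apply Lemma \ref{lem:duality}(a) to $Y'$, which gives $\Ext^i(N,Y)\cong D\Ext^{n-i}(Y',N)=0$ for $0<i<n$.

If $N$ lies on no tail, then $N\in\cM$ by induction. If $N$ lies on $L_e$, then $\Ext^1(T_e,N)=0=\Ext^1(N,T_e)$, and so $N\in\add T_e\subseteq\cM$.
\end{proof}

\section{$n$-cluster tilting subcategories from the push-down functor}\label{sec:gluing}

\subsection{Lifting paths}

\begin{lemma}\label{lem:lifts}
\begin{enumerate}
\item For each vertex $y$ of $Q$, the vertex $\sigma^jy$ is defined for only finitely many $j\in\mathbb{Z}$.
\item A lift of a path is determined by its starting vertex. If a path lifts at $y$ and $\sigma y$ is defined, then it lifts at $\sigma y$. The lifts of $\pi(p)$ are those $\sigma^jp$ which are defined.
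\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\sigma^jy$ is defined for all $j\geq0$; the case $j\leq0$ is dual. Let $L_{e_j}$ be the tail containing $\sigma^jy$, and let $p_j$ be the path from its first vertex to $\sigma^jy$. Since $p_{j+1}$ ends on the head $L'_{e_j}$, it is a final part of $\sigma p_j$. So the lengths of the $p_j$ never increase, and $p_{j+1}=\sigma p_j$ for all large $j$. For such $j$ the tail $L_{e_{j+1}}$ begins at a source of $Q$, so it is a connected component. As $e_{j+1}$ ends where $e_j$ starts, this contradicts Definition \ref{def:system}(ii).

(b) The lifts of an arrow $\pi(\alpha)$ are the arrows $\sigma^j\alpha$, and by (a) they start at distinct vertices. This proves the first claim. A path $p$ starting on a tail stays on it, so $\sigma p$ is defined. This proves the second claim, and the third follows from the first two.
\end{proof}

Thus the fibre of $\pi$ over a vertex $x$ is a finite chain
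\begin{equation}\label{eq:fibre}
y_0,\quad y_1=\sigma y_0,\quad\dots,\quad y_r=\sigma^ry_0,
\end{equation}
where $y_0$ is on no head and $y_r$ is on no tail. A path starting at $x$ which has a lift lifts at $y_r$. Since the $Q_v$ are finite and acyclic, only finitely many paths with a lift start or end at $x$. Hence $\dot\La$ is locally bounded, and its finitely presented modules are the finite-dimensional ones.

\subsection{Push-down and pull-back}\label{subsec:pushdown}
For an $A$-module $X$ define a representation $FX$ of $\dot Q$ by
\[
(FX)_x=\bigoplus_{\pi(y)=x}X_y ,
\]
where each arrow acts as the sum of its lifts. Then each path acts as the sum of its lifts, and paths without a lift act as zero.

Let $\rho\in\cR$ be a linear combination of parallel paths. A path on a tail or head is parallel to no other path and is not in $\cR$, so it does not occur in $\rho$. By Lemma \ref{lem:lifts}(b), each path $p$ occurring in $\rho$ is therefore the only lift of $\pi(p)$. So $\pi(\rho)$ acts as $\rho$ does, namely as zero.

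We obtain an exact functor $F\colon\m A\to\m\dot\La$, which commutes with $D$, and we set
\[
\dot\cM=\add F(\cM).
\]
When $G$ is a tree, $F$ extends each $\La_v$-module by zero, so this is the subcategory $\dot\cM$ of \cite{Vas20}. In the other direction we have the exact functor $\pi^*\colon\m\dot\La\to\m A$ given by $(\pi^*Y)_y=Y_{\pi(y)}$.

\begin{lemma}\label{lem:pullback}
\begin{enumerate}
\item For each indecomposable $A$-module $X$ there is an indecomposable $X'$ lying on no tail with $FX'\cong FX$. If $X\in\cM$, we may take $X'\in\cM$.
\item The maps $\Ext^i_A(X,Z)\to\Ext^i_{\dot\La}(FX,FZ)$ induced by $F$ are injective.
\item If $Z\in\cM$, then $\pi^*FZ\in\add\{\cM,\proj A,\inj A\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $X$ lies on a tail $L_e$, then $F(\sigma X)\cong FX$. If also $X\in\cM$, then $\sigma X\in\add\sigma T_e\subseteq\cM$ by Lemma \ref{lem:basic}. Replace $X$ by $\sigma X$ and repeat. The process stops by Lemma \ref{lem:lifts}(a).

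(b) Define exact endofunctors of $\m A$ by
\[
S_+Z=\bigoplus_e\sigma(Z|_{L_e}),\qquad S_-Z=\bigoplus_e\sigma^{-1}(Z|_{L'_e}).
\]
We have $(\pi^*FZ)_y=\bigoplus_jZ_{\sigma^jy}$, and an arrow $\alpha$ acts on the $j$-th summand through $\sigma^j\alpha$, or as zero if $\sigma^j\alpha$ is undefined. Sorting the summands by $j$ gives a natural decomposition
\begin{equation}\label{eq:pullback}
\pi^*FZ=Z\oplus\bigoplus_{j\geq1}\bigl(S_+^jZ\oplus S_-^jZ\bigr).
\end{equation}
So the identity functor is a direct summand of $\pi^*F$. Hence an extension can be recovered from its image under $F$.

(c) By \eqref{eq:pullback} and duality it suffices to show that $S_+$ preserves $\add\{\cM,\inj A\}$. Let $Z$ be indecomposable in this category. If $Z\in\cM$ lies on a tail, then $S_+Z=\sigma Z\in\cM$ as in (a). Otherwise $Z$ is an injective module lying on a tail, or $Z$ lies on no tail. In both cases every $Z|_{L_e}$ is injective over $\K L_e$, in the second case by Lemma \ref{lem:tail}(b). Then $S_+Z$ is injective by the dual of Lemma \ref{lem:tail}(a).
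\end{proof}

The next proposition replaces the description of the Auslander--Reiten quiver of a gluing.

\begin{proposition}\label{prop:dense}
Let $Y$ be a $\dot\La$-module.
\begin{enumerate}
\item There is an inclusion $\Hom_{\dot\La}(FX,Y)\subseteq\Hom_A(X,\pi^*Y)$, natural in $X$ and $Y$. It is an equality if $X=P(y)$ with $y$ on no tail, and $FP(y)$ is then projective.
\item $Y\cong FX$ for some $A$-module $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a vertex $y$ of $Q$ put
\[
U_y=\{m\in Y_{\pi(y)}\mid mq=0\text{ for every path $q$ from $\pi(y)$ that does not lift at $y$}\}.
\]
Let $\alpha\colon y\to y'$ be an arrow. A path $q'$ lifts at $y'$ if and only if $\pi(\alpha)q'$ lifts at $y$. Hence the $U_y$ form a submodule $U$ of $\pi^*Y$. By Lemma \ref{lem:lifts}(b), we have $U_y=Y_{\pi(y)}$ if $y$ is on no tail, and $U_y\subseteq U_{\sigma y}$ otherwise.

(a) A linear map $FX\to Y$ respecting the vertices is a family of maps $X_y\to Y_{\pi(y)}$. It is a homomorphism if and only if the family is a homomorphism $X\to\pi^*Y$ and the image of $X_y$ is killed by the paths that do not lift at $y$. Thus
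\[
\Hom_{\dot\La}(FX,Y)=\Hom_A(X,U)\subseteq\Hom_A(X,\pi^*Y).
\]
For $X=P(y)$ with $y$ on no tail, both sides equal $Y_{\pi(y)}$, which is exact in $Y$.

(b) Put $J_{\sigma y}=U_y\subseteq U_{\sigma y}$ for $y$ on a tail, and $J_z=0$ for $z$ on no head. The arrows on the heads preserve these subspaces. An arrow leaving a head starts at $\sigma y$, where $y$ is a sink of $Q$, and so it kills $U_y$. Hence $J$ is a submodule of $U$ and a direct sum of modules lying on heads.

We claim that every arrow $\sigma\alpha$ on a head acts injectively on $U/J$. Write $\alpha\colon y\to y'$, and let $m\in U_{\sigma y}$ satisfy $m\pi(\alpha)\in U_{y'}$. We must show that $m\in U_y$. So let $q$ be a path from $\pi(y)$ that does not lift at $y$. If $q$ does not lift at $\sigma y$ either, then $mq=0$. If it does, then $q=\pi(\alpha)q'$, because $\sigma\alpha$ is the only arrow starting at $\sigma y$. Here $q'$ does not lift at $y'$, so again $mq=0$. This proves the claim.

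It follows that $U/J$ restricts to a projective module on every head. By the dual of Lemma \ref{lem:tail}(a) we get $\Ext^1_A(U/J,J)=0$, and so $U=X\oplus J$ for some submodule $X$. Along a fibre \eqref{eq:fibre} this says that $U_{y_0}=X_{y_0}$ and $U_{y_j}=X_{y_j}\oplus U_{y_{j-1}}$ for $j\geq1$. Therefore
\[
Y_x=U_{y_r}=X_{y_r}\oplus\dots\oplus X_{y_0}.
\]
The homomorphism $FX\to Y$ given by the inclusion $X\subseteq U$ is thus bijective.
\end{proof}

\subsection{The gluing theorem}

\begin{theorem}\label{thm:main}
Let $(\cM_v)$ be a complete $n$-fractured system of a gluing system on a locally finite quiver $G$. Then $\dot\cM$ is an $n$-cluster tilting subcategory of $\m\dot\La$. If $G$ is finite, then $\dot\La$ is a representation-finite algebra.
\end{theorem}

\begin{proof}
We first show that $\En(FX,FZ)=0$ for $X,Z\in\ind\cM$. By Lemma \ref{lem:pullback}(a) we may assume that $X$ lies on no tail. Let $P_\bullet$ be its minimal projective resolution.

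If $X$ is not projective and $0\leq i\leq n-2$, then $\Omega^iX$ is indecomposable of projective dimension at least two, by (F3) and Lemma \ref{lem:basic}(b). So it lies on no tail, and by Lemma \ref{lem:tail}(b) its top vanishes on all tails. Whether or not $X$ is projective, $P_0,\dots,P_{n-2}$ are therefore direct sums of modules $P(y)$ with $y$ on no tail. By Proposition \ref{prop:dense}(a), the modules $FP_0,\dots,FP_{n-2}$ are projective. For $0<i<n$ and $Y\in\m\dot\La$ we obtain a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
\Hom(FP_{i-1},Y)&\to&\Hom(F\Omega^iX,Y)&\to&\Ext^i_{\dot\La}(FX,Y)&\to&0\\
\|&&\cap&&\downarrow&&\\
\Hom(P_{i-1},\pi^*Y)&\to&\Hom(\Omega^iX,\pi^*Y)&\to&\Ext^i_A(X,\pi^*Y)&\to&0.
\end{array}
\]
Its right vertical map is injective. For $Y=FZ$ the target of this map is zero, by Lemma \ref{lem:pullback}(c) and Proposition \ref{prop:rigid}. Hence $\En(\dot\cM,\dot\cM)=0$.

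Next let $Y$ be indecomposable with $\En(Y,\dot\cM)=0$. By Proposition \ref{prop:dense}(b) we have $Y\cong FX$, where $X$ is necessarily indecomposable. By Lemma \ref{lem:pullback}(a) we may assume that $X$ lies on no tail. Lemma \ref{lem:pullback}(b) gives $\En(X,\cM)=0$, so $X\in\cM$ by Proposition \ref{prop:maximal}. Thus $Y\in\dot\cM$. Dually, $\En(\dot\cM,Y)=0$ implies $Y\in\dot\cM$.

Finally, the fibres of $\pi$ are finite and the $\La_v$ are representation-finite. By Proposition \ref{prop:dense}(b), each vertex of $\dot Q$ therefore lies in the support of only finitely many indecomposable $\dot\La$-modules. This proves the last assertion. It also shows that only finitely many indecomposables in $\dot\cM$ admit a nonzero map to or from a given module $Y$. If $M$ is their direct sum, then left and right $\add M$-approximations of $Y$ are $\dot\cM$-approximations. So $\dot\cM$ is functorially finite.
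\end{proof}

In view of Remark \ref{rem:comparison}, this proves Theorem \ref{thm:tree}.

\section{Applications}\label{sec:applications}

\subsection{Self-gluing}
To recognize $\dot\La$ when $G$ has cycles, we describe the paths without a lift. Write $\ell_e$ for the longest path in $L_e$.

\begin{lemma}\label{lem:relations}
A path of $\dot Q$ has no lift if and only if it contains a subpath $a\,\pi(\ell_e)\,b$, where $a$ and $b$ are arrows.
\end{lemma}

\begin{proof}
A lift of $a\,\pi(\ell_e)\,b$ would have the form $\alpha(\sigma^j\ell_e)\beta$. For $j\leq0$ the arrow $\sigma^{-j}\beta$ would start at the last vertex of $L_e$, which is a sink. For $j\geq1$ the arrow $\sigma^{1-j}\alpha$ would end at the first vertex of $L'_e$, which is a source. So there is no lift.

Conversely, let $q$ have no lift. Lift as long an initial part of $q$ as possible, starting at the vertex of the fibre that is on no tail. Let $z$ be the end of this lift, and let $b$ be the next arrow of $q$. Since $b$ does not lift at $z$, the vertex $z$ is on a tail $L_e$, which the lift has entered from outside.

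Suppose that an arrow $\alpha$ of $L_e$ starts at $z$. Let $\sigma^kz$, with $k\geq1$, be the last vertex in the fibre of $z$. Then $\sigma^k\alpha$ lies on a head, so it is the only arrow starting at $\sigma^kz$. As $b$ lifts there, we get $b=\pi(\alpha)$, a contradiction. Hence $z$ is the last vertex of $L_e$, and $q$ contains a subpath of the stated form.
\end{proof}

\begin{corollary}[{\cite[Corollary 5.12]{Vas20}}]\label{cor:self}
Let $\La$ be a connected $n$-self-gluable algebra which is not the path algebra of a linearly oriented quiver of type $A$. Then its self-gluing $\tilde\La$ has an $n$-cluster tilting module.
\end{corollary}

\begin{proof}
Let $G$ consist of one vertex and one loop. Being $n$-self-gluable \cite[Definition 5.4]{Vas20} means that the conditions in Remark \ref{rem:comparison}(c) hold for this $G$. The loop is not trivial, by the assumption on $\La$. The algebra $\tilde\La$ is defined by the quiver $\dot Q$, the relations of $\La$ and the paths $a\,\pi(\ell_e)\,b$. So $\tilde\La=\dot\La$ by Lemma \ref{lem:relations}, and Theorem \ref{thm:main} applies.
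\end{proof}

Taking for $G$ two vertices joined by several arrows gives the simultaneous gluings of \cite[Section 5.3]{Vas20}. The partially glued algebras no longer have to be representation-directed.

\subsection{Direct systems of abelian categories}
We have not used the abstract criterion \cite[Theorem 3.19 and Corollary 3.21]{Vas20}, but the last paragraph of the proof of Theorem \ref{thm:main} shortens its proof as well.

Regard the members $\cA_i$ of a direct system as full subcategories of an admissible target $\cA$. Admissibility implies the following for each $x\in\cA$ and all sufficiently large $i$: the object $x$ belongs to $\cA_i$, and for every $z\in\cA_i$ the groups $\En(x,z)$ and $\En(z,x)$ are the same in $\cA_i$ as in $\cA$.

\begin{proposition}
Let $\cM_i\subseteq\cA_i$ be an increasing family with $\En_{\cA_i}(\cM_i,\cM_i)=0$. Suppose that $x\in\cA_i$ belongs to $\cM_i$ whenever $\En_{\cA_j}(x,\cM_j)=0$ for all $j\geq i$, and also whenever $\En_{\cA_j}(\cM_j,x)=0$ for all $j\geq i$. If $\cA$ is locally bounded, then $\cM=\add\bigcup_i\cM_i$ is $n$-cluster tilting in $\cA$.
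\end{proposition}

\begin{proof}
We start as in \cite{Vas20}. Extensions between two objects of $\bigcup_i\cM_i$ can be computed in a large $\cA_i$, so $\En_\cA(\cM,\cM)=0$. If $\En_\cA(x,\cM)=0$ and $i$ is large, then $\En_{\cA_j}(x,\cM_j)=0$ for all $j\geq i$, whence $x\in\cM_i$. The dual argument handles $\En_\cA(\cM,x)=0$.

Since $\cA$ is locally bounded, it is Hom-finite and only finitely many indecomposables admit a nonzero map to or from a given object. So every subcategory of $\cA$ is functorially finite.
\end{proof}

In particular, the assumption in \cite{Vas20} that each $\cM_i$ be functorially finite can be dropped.

\end{document}
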